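# Coexistence of four branches of dark vector solitons in normal dispersion Kerr resonators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two Lugiato-Lefever equations coupled by cross-phase modulation, with normal dispersion and equal constant pumps. Earlier numerical work found two coexisting branches of dark localized structures in a tristable regime. We prove that the same model, with the fiber value $b=2/3$ of the coupling, has four stable homogeneous states and four coexisting branches of dark localized structures on an unbounded open set of parameters. The branches sit on three different backgrounds and differ in polarization or depth. Each is asymptotically stable under the full nonlinear dynamics. The structures are pairs of narrow notches bound by a slowly varying phase, and they require no Maxwell point. The proof is entirely analytical.

## I. INTRODUCTION

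Coherently driven Kerr resonators sustain localized structures (LSs) whose spectra are frequency combs. For normal dispersion these structures are dark. They are usually understood as two switching fronts that lock near a Maxwell point, which produces collapsed snaking [1].

A second polarization enlarges the set of states. Bright LSs of different polarizations can coexist for anomalous dispersion [2], and the equations for the continuous waves (CWs) can have up to nine solutions [3]. For normal dispersion, Kostet, Soupart, Panajotov and Tlidi [4] showed by numerical continuation that two branches of dark LSs, on two different backgrounds, coexist where their snaking regions overlap. Later numerical studies found multi-peak vector families, mainly for cross-phase modulation stronger than self-phase modulation [5], and dark-bright states in Fabry-Pérot cavities [6].

Rigorous results on dark LSs are scarce. The closest is due to Bengel and de Rijk [7], who build a scalar dark pulse from two black solitons under a spatially periodic pump. Their nondegeneracy condition excludes a constant pump, and they leave stability open.

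Here we raise the number of coexisting dark branches in the model of Ref. [4] from two to four, and the number of their backgrounds from two to three. We prove both existence and stability. The building blocks have precedents. Pairs of dark solitons enclosing an out-of-phase region were observed in driven polariton fluids [8]. Dark-antidark solitons are known in binary condensates [9], where their mass is negative near the miscibility threshold [10].

Section II introduces the model, states the result and treats the CW states. The LSs are constructed in Sec. III. Their stability and coexistence are proved in Sec. IV, and Sec. V concludes.

## II. THE COUPLED MODEL AND ITS FOUR STABLE HOMOGENEOUS STATES

The two polarization components obey [4]

$$\partial_tE_{1,2}=E_i+i(|E_{1,2}|^2+b|E_{2,1}|^2)E_{1,2}-(1+i\theta_{1,2}\mp\Delta\beta_1\partial_\tau+i\partial_\tau^2)E_{1,2},\tag{1}$$

with $\tau\in\mathbb R$. Here $E_i$ is the pump, $\theta_{1,2}$ are the detunings, and $\Delta\beta_1$ is the group velocity mismatch. We use the Stokes parameters $S_0=|E_1|^2+|E_2|^2$ and $S_1=(|E_1|^2-|E_2|^2)/S_0$.

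**Theorem.** *Let $3/5<b<\sqrt3-1$ and $1<f^2<2(1-b)/b^2$. For $b=2/3$ this means $1<f^2<3/2$. There is a sequence of detunings $\theta\to\infty$ for which the following holds at $\theta_1=\theta_2=\theta$, $E_i=f\sqrt\theta$, $\Delta\beta_1=0$.*

*(i) Equation (1) has nine physical CW states, and four of them are linearly stable at all frequencies.*

*(ii) It has four even stationary dark LSs. Each has two dips of width $O(\theta^{-1/2})$, a distance of order one apart. Up to $o(1)$, their properties are:*

| Branch | Background intensities$/\theta$ | Polarization | $S_0(\text{dip})/S_0(\infty)$ |
|---|---|---|---|
| I$_1$ | $(\frac1{1+b},\frac1{1+b})$ | $S_1=-1$ in the dips | in $(\frac23,\frac{1+b}2]$ |
| I$_2$ | $(\frac1{1+b},\frac1{1+b})$ | $S_1=+1$ in the dips | in $(\frac23,\frac{1+b}2]$ |
| II$_1$ | $(1,0)$ | $S_1=+1$ in the background | $0$ |
| II$_2$ | $(0,1)$ | $S_1=-1$ in the background | $0$ |

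*(iii) A solution that starts $H^1$-close to one of these LSs converges exponentially to a translate of it.*

*The CW states, the four LSs and their stability persist in an open neighborhood in $(\theta_1,\theta_2,E_i,b,\Delta\beta_1)$. The LSs may drift if $\Delta\beta_1\neq0$. The type I LSs exist and are stable for every large $\theta$ whenever $3/5<b<1$ and $f^2>1/(1+b)$.*

Set $\varepsilon=1/\theta$, $\delta=1-b$, $E_j=\sqrt\theta\,u_j$ and $x=\sqrt\theta\,\tau$, and rescale time by $\theta$. Then

$$\partial_tu_j=i(-u_j''+W_ju_j)+\varepsilon(f-u_j),\qquad W_j=\sum_kb_{jk}|u_k|^2-1,\tag{2}$$

with $b_{jj}=1$ and $b_{12}=b_{21}=b$. Stationary states satisfy

$$-u_j''+W_ju_j+i\varepsilon(u_j-f)=0.\tag{3}$$

Throughout, $\varepsilon$ is small, constants in $\lesssim$ do not depend on it, and $\|\cdot\|_p$ is the $L^p$ norm. We identify $\mathbb C$ with $\mathbb R^2$, write $u\cdot w=\mathrm{Re}\,\bar uw$, and let $J$ denote multiplication by $i$. The linearization of Eq. (2) is $JH-\varepsilon$, where

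$$H[w,w]=\int\sum_j(|w_j'|^2+W_j|w_j|^2)+2\sum_{jk}b_{jk}(u_j\cdot w_j)(u_k\cdot w_k).\tag{4}$$

After complexification, an eigenvalue $\nu-\varepsilon$ corresponds to

$$(H+\nu J)w=0,\qquad \nu=\sigma+i\omega .\tag{5}$$

By conjugation we may take $\omega\ge0$. The number $H[w,w]$ is real and $J[w,w]=\langle Jw,w\rangle$ is imaginary, so both vanish if $\sigma>0$. We fix $\sigma_0\in(0,1)$ and study the half-plane $\sigma\ge\sigma_0\varepsilon$. Except when only type I is concerned, we require

$$\sigma_0^2>b^2f^2/(2\delta).\tag{6}$$

In a CW state we call a mode *lit* if $u_j=c_\varepsilon e^{i\alpha_0}$ is of order one, and *dim* if $u_j=\varepsilon V_0$. Equation (3) gives, respectively,

$$f\cos\alpha_0=c_\varepsilon,\quad W_j=\varepsilon f\sin\alpha_0/c_\varepsilon,\qquad\text{or}\qquad V_0=if/(W_j+i\varepsilon).$$

At $\varepsilon=0$, two lit modes have amplitude $c=(1+b)^{-1/2}$. A single lit mode has $c=1$, and its partner has $|V_0|=f/\delta$. Each lit mode allows two signs of $\alpha_0$. The implicit function theorem therefore gives $4+2+2+1=9$ states. We keep the four in which every lit mode has $0<\alpha_0<\pi/2$.

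If both modes are lit, then $H>0$ and $\sigma=0$. If both are dim, then $H=-\partial_x^2-1+O(\varepsilon^2)$ and $\sigma=O(\varepsilon^2)$. Both states are stable.

The mixed state needs estimates that will also serve for LSs. Let $u_2=\varepsilon V$ with $V$ bounded. Denote the perturbation by $(w,v)$ and put $Pw=u_1\cdot w$. The diagonal blocks of $H$ are $H_1$ and $H_2=\mathcal S+O(\varepsilon^2)$, where $\mathcal S=-\partial_x^2+b|u_1|^2-1$. The second row of Eq. (5) is

$$(H_2+\nu J)v=-2b\varepsilon V\,Pw.\tag{7}$$

On the eigenspaces $J=\pm i$, the expression $(\mathcal S\mp\omega\pm i\sigma)v_\pm$ equals a source of modulus $\sqrt2\,b\varepsilon|V||Pw|$, up to $O(\varepsilon^2|v|)$. Pair it with $v_\pm$. The imaginary parts give

$$\|v\|_2\lesssim(\varepsilon/\sigma)\|Pw\|_2,\tag{8a}$$

$$\sigma\|v_-\|_2^2\le\sqrt2\,b\varepsilon\int|V||Pw||v_-|+C\varepsilon^2\|v\|_2^2.\tag{8b}$$

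The real parts, together with the vanishing of the full form $H$, give

$$H_1[w,w]\le\omega\|v_-\|_2^2+C\varepsilon\|Pw\|_2\|v\|_2.\tag{8c}$$

Apply these relations to a Fourier mode of wavenumber $k$ on the mixed CW. Let $p,q$ be the components of $w$ along $e^{i\alpha_0}$ and $ie^{i\alpha_0}$, and let $\Lambda=k^2+W_1>0$. Then $\Lambda q=-\nu p$ and $(\Lambda+2c_\varepsilon^2)p=\nu q+O(\varepsilon|p|)$. Hence $p\ne0$ and

$$H_1=(\Lambda+2c_\varepsilon^2)|p|^2+\Lambda|q|^2\ge(4-o(1))|p|^2.$$

Consider a sequence $\varepsilon\to0$. If $\omega-\delta$ stays above a positive constant, then $v_-$ is nonresonant and $\omega|v_-|^2=o(|p|^2)$. If $\omega\le\delta+o(1)$, then Eq. (8b) gives

$$\omega|v_-|^2\le\big[2b^2f^2/(\delta\sigma_0^2)+o(1)\big]|p|^2.$$

By Eq. (6), both cases contradict Eq. (8c). None of the four states has spectrum in $\sigma\ge\sigma_0\varepsilon$, which proves (i).

## III. CONSTRUCTION OF THE DARK LOCALIZED STATES

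Since the two modes can be exchanged, it suffices to construct I$_1$ and II$_1$. We work on $x\ge0$ with a Neumann condition and then reflect. The notch is at $x=a$, and $\xi=x-a$. Sums over $j$ now run over the lit modes only.

### A. The notch and its negative mass

At $\varepsilon=0$ a real profile solves $\rho_j''=W_j^0\rho_j$, where $W_j^0$ is $W_j$ evaluated on $\rho$. For type II we take $\rho_1=\tanh(\xi/\sqrt2)$.

For type I we use the following result of Ref. [11]. For every $\gamma>1$, the system

$$A''=(A^2+\gamma B^2-1)A,\qquad B''=(B^2+\gamma A^2-1)B$$

has a solution with $B(\xi)=A(-\xi)$ and $A'>0$, which converges exponentially to $(0,1)$ at $-\infty$ and to $(1,0)$ at $+\infty$. Take $\gamma=(3-b)/(1+b)$, which lies in $(1,3/2)$. Substitution shows that

$$\rho_1=c(A-B),\qquad\rho_2=c(A+B)$$

is a profile. Its first component is odd and increasing, and its second is even and positive.

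The linearization about $\rho$ has the blocks

$$(L_-q)_j=-q_j''+W_j^0q_j,\qquad (L_+p)_j=(L_-p)_j+2\rho_j\sum_kb_{jk}\rho_kp_k .$$

Let $Q$ solve $L_-Q=\rho'$, with $Q_1$ even, $Q_2$ odd, and $\rho_jQ_j'-\rho_j'Q_j=(c^2-\rho_j^2)/2$. The last condition makes $Q$ bounded. Define the mass $m=\sum_j\int Q_j\rho_j'$.

**Lemma 1.** *The operator $L_+$ is nonnegative, and $0$ is a simple isolated eigenvalue with eigenfunction $\rho'$. Moreover $m<0$. For type I, $n=A^2+B^2$ is nondecreasing in $|\xi|$, and $2/3<n(0)\le(1+b)/2$.*

*Proof.* For type II, $\rho'>0$ is the ground state of $L_+$, and $Q=-1/\sqrt2$ gives $m=-\sqrt2$.

For type I, $L_+$ is a rotation of the linearization about $(A,B)$, whose limiting potentials are positive definite. Reversing the sign of the second component makes the off-diagonal entry negative and the null vector $(A',-B')$ positive. The first claim follows from the Perron-Frobenius theorem.

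Since $|\rho_1|<c$, the maximum principle for $\rho_2$ gives $c\le\rho_2\le1$. The upper bound yields $n(0)\le(1+b)/2$. Put $r=(A^2-B^2)/n$. The lower bound reads $n(1+\sqrt{1-r^2})\ge1$, so

$$n\ge\tfrac12,\qquad 1-n\le n\sqrt{1-r^2}.$$

The first integral $A'^2+B'^2=\frac12(n-1)^2+(\gamma-1)A^2B^2$ gives

$$n''=(n-1)(3n-1)+\tfrac32(\gamma-1)n^2(1-r^2).$$

At a minimum of $n$ we thus have $(1/n-1)(3-1/n)\le\frac32(\gamma-1)<\frac34$. This fails for $\frac12\le n\le\frac23$, so $n>2/3$.

Let $h=A'B-AB'>0$. Then $r'=2h\sqrt{1-r^2}/n>0$, and

$$-(n')''+[6n-4+3(\gamma-1)n(1-r^2)]\,n'=3(\gamma-1)n^2rr'\ge0\qquad(\xi>0).$$

The bracket is positive and $n'$ vanishes at $0$ and $\infty$. Hence $n'\ge0$ for $\xi>0$, and $n\le1$.

Next, $h'=-\frac12(\gamma-1)n^2r\sqrt{1-r^2}$, so $d(h^2)/dr=-\frac12(\gamma-1)n^3r$. Write $h=\sqrt{1-r^2}\,k(r)$. Then $k^2$ is $(\gamma-1)/4$ times a weighted mean of $n^3$ over $[r,1]$, so $k$ is nondecreasing on $[0,1)$.

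Integrating by parts with $(Q_j/\rho_j)'=(c^2-\rho_j^2)/(2\rho_j^2)$, and then changing variable to $r$, gives

$$m=\frac14\,\mathrm{f.p.}\!\int\sum_j\frac{(c^2-\rho_j^2)^2}{\rho_j^2}\,d\xi=\frac{c^2}2\,\mathrm{f.p.}\!\int_0^1\Big[\frac{(1-n)^2}{1-r^2}+\frac1{r^2}\Big]\frac{dr}{k(r)},\tag{9}$$

where f.p. is Hadamard's finite part. The first term of the last integral contributes less than $1/k(0)$. The second contributes at most $-1/k(0)$, because $1/k$ is nonincreasing. Thus $m<0$. ∎

### B. The slow phase and the energy

Let $F=f/c_\varepsilon>1$, and let $s$ be a small parameter. Away from the notch, the phase follows the pendulum equation

$$\alpha_{\tau\tau}=1-F\,\mathrm{sgn}(\tau-\tau_0)\cos\alpha,\qquad \alpha_\tau(0)=0,\quad\alpha(\tau_0)=s,\quad\alpha(\infty)=\alpha_0.\tag{10}$$

To solve it, put $\Pi(\alpha)=F\sin\alpha-\alpha$. For $\tau>\tau_0$ take the increasing separatrix $\frac12\alpha_\tau^2=\Pi(\alpha_0)-\Pi(\alpha)$. For $\tau<\tau_0$, continuity of $\alpha_\tau$ gives

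$$\tfrac12\alpha_\tau^2=\Pi(\alpha_0)-\pi-2F\sin s-\Pi(\alpha+\pi).$$

Going backward, $\alpha+\pi$ reaches a simple turning point $\alpha_*\in(\alpha_0,\pi)$. The elapsed time defines a smooth function $\tau_0(s,F)>0$. We set $a=\tau_0/\sqrt\varepsilon$, $\alpha_1(x)=\alpha(\sqrt\varepsilon x)$ and $\alpha_2=\alpha_0$.

Corrections are triples $Y=(p,\varphi,\eta)$ of real $H^1(0,\infty)$ functions, one triple for each lit mode. We require that $\varphi_1$ be affine on $|\xi|\le1$, that $\eta_1$ be supported there, and that $\eta_2=0$. Every $H^1$ function $q_j$ is then uniquely of the form $\rho_j\varphi_j+\eta_j$. The norm is

$$\|Y\|^2=\|p\|_{H^1}^2+\|\varphi'\|_2^2+\varepsilon\|\varphi\|_2^2+\|\eta\|_{H^1}^2,$$

so that $\|\varphi\|_\infty\lesssim\varepsilon^{-1/4}\|Y\|$. Let $\mathcal X_0$ be the subspace $\langle p,\rho'\rangle=0$. Define

$$\begin{aligned}\mathcal Q[Y,Y]&=L_+[p,p]+\mathcal L+\varepsilon f\sum_j\int\rho_j\sin\alpha_j\,\varphi_j^2,\\ \mathcal L&=\sum_j\int\rho_j^2\varphi_j'^2+2\varphi_j'(\rho_j\eta_j'-\rho_j'\eta_j)+\eta_j'^2+W_j^0\eta_j^2,\\ \ell(Y)&=\sum_j\int\tfrac12(c^2-\rho_j^2)\varphi_j'+\rho_j'\eta_j .\end{aligned}\tag{11}$$

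On the whole line, $\mathcal L=L_-[q,q]$ and $\ell=\langle q,\rho'\rangle$ for compactly supported $q=\rho\varphi+\eta$.

**Lemma 2.** *For $|s|\le s_0$ small, $\mathcal Q$ is uniformly coercive on $\mathcal X_0\cap\ker\ell$. There is a bounded $Y_b$, with $p=0$ and vanishing near $x=0$, such that $\ell(Y_b)\to m$ and $\|\mathcal Q[Y_b,\cdot]-\ell\|\to0$ as $\varepsilon\to0$.*

*Proof.* The $p$ part is coercive by Lemma 1 and a partition of unity on the scale $a$.

Extend $\varphi$ to the whole line by a constant. There $\mathcal L$ depends only on $(\varphi',\eta)$, and it is a compact perturbation of a form that is coercive in $\|\varphi'\|_2^2+\|\eta\|_{H^1}^2$. It is nondegenerate, because a solution of $L_-q=0$ with $\varphi'\in L^2$ has $q_j\propto\rho_j$. When $\eta_1$ vanishes at $\xi=0$, it equals $\sum_j\int\rho_j^2[(q_j/\rho_j)']^2\ge0$. So it has at most one negative direction.

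Write $Q=\rho\varphi_Q+\eta_Q$. Then $\mathcal L[Q,\cdot]=\ell$ and $\ell(Q)=m<0$, so $\mathcal L$ is coercive on $\ker\ell$.

The weight $\rho_j\sin\alpha_j$ is at least $-C|s|$ everywhere, and it exceeds a positive constant for $\tau\ge\tau_0+1$. Poincaré's inequality in $\tau$ therefore controls $\varepsilon\|\varphi\|_2^2$. Finally, take $Y_b=(0,\chi(\varepsilon^{1/4}\xi)\varphi_Q,\eta_Q)$, where the cutoff $\chi$ equals one near the origin. ∎

In the splitting $\mathcal X_0=\mathbb RY_b\oplus(\mathcal X_0\cap\ker\ell)$, the form $\mathcal Q$ is block diagonal up to $o(1)$. It is therefore uniformly invertible on $\mathcal X_0$, and

$$\mathcal Q^{-1}\ell=Y_b+o(1),\qquad \|Y\|^2\le C\mathcal Q[Y,Y]+C'|\ell(Y)|^2.\tag{12}$$

The same holds with a Dirichlet condition at $x=0$.

### C. The dim polarization

This subsection concerns type II only. We use the mutually dual norms

$$\|g\|_*=\inf_{g=g_1+g_2}(\|g_1\|_1+\varepsilon^{-1/2}\|g_2\|_2),\qquad\|v\|^*=\max(\|v\|_\infty,\varepsilon^{1/2}\|v\|_2).$$

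**Lemma 3.** *Suppose that $\||u_1|^2-c_\varepsilon^2\rho_1^2\|_2\lesssim\varepsilon^{3/4}$, $\sigma_0\varepsilon\le\sigma\le\sqrt\varepsilon$ and $|\omega|\le\delta/2$. With a Dirichlet or Neumann condition, $R(\nu)=(H_2+\nu J)^{-1}$ satisfies $\|Rg\|^*\lesssim\|g\|_*$. The same bound holds with $\mathcal S$ in place of $H_2$.*

*Proof.* First replace $H_2$ by $-\partial_x^2-1+bc_\varepsilon^2\rho_1^2$. On the eigenspaces of $J$ we get scalar equations with an integrable potential. Their wavenumber $k$ has $|k|\asymp1$ and $\mathrm{Im}\,k\asymp\sigma$.

By Gronwall's inequality, the Jost solution $y\sim e^{ikx}$ is $O(e^{-x\,\mathrm{Im}\,k})$, and the solution satisfying the boundary condition is $O(e^{x\,\mathrm{Im}\,k})$. Since $\sigma a\lesssim1$,

$$|\mathrm{Im}\,\bar y(0)y'(0)|=\sigma\int|y|^2\gtrsim1.$$

The Wronskian is thus bounded below, and the Green function is $O(e^{-\mathrm{Im}\,k\,|x-x'|})$. This gives the estimate. The omitted terms have norm $O(\varepsilon^{1/4})$ from $\|\cdot\|^*$ to $\|\cdot\|_*$, and a Neumann series restores them. ∎

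Each notch radiates into the dim mode. We choose $a$ so that the waves from the two notches cancel outside the pair. Let $\Gamma$ be the real solution of

$$\Gamma''+[\delta+b(1-\rho_1^2)]\Gamma=-b(1-\rho_1^2)$$

that decays at $+\infty$. At $-\infty$ it approaches a sinusoid of wavenumber $\sqrt\delta$, possibly zero, at an exponential rate. Hence $\Gamma'(-a)$ is exponentially small along a sequence $a_l=a_0+l\pi/\sqrt\delta$. For type II we take $a=a_l$.

The dim field solves $(\mathcal S+\varepsilon^2|V|^2+i\varepsilon)V=if$. Under the hypothesis of Lemma 3, the trial function $V_0(1+\Gamma)$ leaves a residual $O(\varepsilon^{3/4})$ in $L^2$ and an exponentially small boundary defect. Lemma 3 and a contraction give a solution with $\|V-V_0(1+\Gamma)\|^*\lesssim\varepsilon^{1/4}$. Using the equation to estimate derivatives, we obtain

$$\begin{gathered}\|V\|_\infty+\|V'\|_\infty\lesssim1,\qquad\|V-V_0\|_2+\|V'\|_2\lesssim\varepsilon^{-1/4},\\ |V|\le f/\delta+o(1)\quad\text{for }x\ge2a.\end{gathered}\tag{13}$$

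The map $|u_1|^2\mapsto V$ has Lipschitz constant $O(\varepsilon^{-1})$ in $L^2$.

### D. Locking of the two notches

We put the phase correction in the exponent:

$$u_j=e^{i\Theta_j}\psi_j,\qquad\Theta_j=\alpha_j+\varphi_j,\qquad\psi_j=(c_\varepsilon/c)\rho_j+p_j+i\eta_j.\tag{14}$$

For small $Y$, every $H^1$ variation of $u$ has unique coordinates $\hat Y$, given by

$$w_j=e^{i\Theta_j}(\hat\psi_j+i\psi_j\hat\varphi_j),\qquad\hat\psi_j=\hat p_j+i\hat\eta_j.\tag{15}$$

We first solve Eq. (3) with $\mu e^{i\Theta_j}\rho_j'$ on its right-hand side, for $Y\in\mathcal X_0$ and $\mu\in\mathbb R$. Testing with Eq. (15) gives

$$DG(Y)[\hat Y]+\varepsilon\sum_j\int(|\psi_j|^2\hat\varphi_j+\mathrm{Im}\,\bar\psi_j\hat\psi_j)=\mu\sum_j\int\rho_j'(\hat p_j-\eta_j\hat\varphi_j).\tag{16}$$

Here $G$ has the density

$$\sum_j\Big[\tfrac12|\psi_j'+i\Theta_j'\psi_j|^2-\tfrac12|\psi_j|^2+\tfrac14\sum_kb_{jk}|\psi_j|^2|\psi_k|^2-\varepsilon f\,\mathrm{Im}(e^{i\Theta_j}\psi_j)\Big].$$

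For type II we add $\frac b2\varepsilon^2(|V_0|^2+\mathcal N)|\psi_1|^2$, with $\mathcal N$ fixed for now in the ball $\|\mathcal N\|_2\le\varepsilon^{-1/2}$.

*The residual at $Y=0$, $\mu=0$.* The coefficient of $\hat p$ is $O(\varepsilon)$. It decays on the scale $\varepsilon^{-1/2}$, because the background is an exact CW. Its $L^2$ norm, including the $\mathcal N$ term, is thus $O(\varepsilon^{3/4})$. In the $(\hat\varphi,\hat\eta)$ part, the terms that are not localized at the notch cancel by Eq. (10). What remains is

$$\int\alpha_1'[(\rho_1^2-c^2)\hat\varphi_1'+\rho_1\hat\eta_1'-\rho_1'\hat\eta_1]+O(\varepsilon^{3/4})\|\hat Y\|=O(\varepsilon^{1/2})\|\hat Y\|.$$

*The derivative on a ball $\|Y\|+|\mu|\le K\varepsilon^{1/2}$.* Apart from the pump term, $G$ is polynomial in $(p,p',\eta,\eta',\Theta')$, and $\|\alpha_1'\|_\infty\lesssim\varepsilon^{1/2}$. The Hessian of this part is therefore $L_++\mathcal L+O(\varepsilon^{1/2})$. The pump term contributes

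$$\varepsilon f\sum_j\int\mathrm{Im}(e^{i\Theta_j}\psi_j)\hat\varphi_j^2+O(\varepsilon^{1/2})\|\hat Y\|^2.$$

Since $\|\varphi\|_\infty\lesssim\varepsilon^{1/4}$, we get $D^2G=\mathcal Q+O(\varepsilon^{1/4})$. The damping term has derivative $O(\varepsilon^{1/2})$. Up to $O(\varepsilon^{1/4})$, the derivative of Eq. (16) is thus the map

$$(Y,\mu)\mapsto\mathcal Q[Y,\hat Y]-\mu\langle\rho',\hat p\rangle,$$

which is uniformly invertible by Lemma 2.

A contraction now gives a solution in the ball. Its nonlinear remainder is $O(\varepsilon^{3/4})$, and the linear map does not mix $(p,\mu)$ with $(\varphi,\eta)$. Therefore

$$\|Y\|\lesssim\varepsilon^{1/2},\qquad\|p\|_{H^1}+|\mu|\lesssim\varepsilon^{3/4}.\tag{17}$$

For type II, this verifies the hypothesis of Lemma 3. The map $\mathcal N\mapsto Y$ has Lipschitz constant $O(\varepsilon^2)$. Hence $\mathcal N\mapsto|V|^2-|V_0|^2$ maps the ball into itself with Lipschitz constant $O(\varepsilon)$, and we take its fixed point.

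*The multiplier.* Test the equation with $\chi(\tau)u'$, where $\chi$ has compact support in $(0,\infty)$ and equals one near $\tau_0$. Let $U$ be the quartic potential, normalized to vanish on the $\varepsilon=0$ background. Then

$$\mu(\|\rho'\|_2^2+o(1))=\int\chi'\Big[\tfrac12|u'|^2-U+\varepsilon f\sum_j\mathrm{Im}\,u_j\Big]+\varepsilon\int\chi\sum_j\mathrm{Im}\,\bar u_ju_j'+O(\varepsilon^2).$$

By Eq. (17), the right-hand side equals

$$\varepsilon c^2\!\int\chi_\tau\big[\tfrac12\alpha_\tau^2+F\,\mathrm{sgn}(\tau-\tau_0)\sin\alpha-\alpha\big]d\tau+O(\varepsilon^{5/4})=-2\varepsilon c^2F\sin s+O(\varepsilon^{5/4}),\tag{18}$$

because the bracket is constant on each side of $\tau_0$. Thus $\mu$ has opposite signs at $s=\pm s_0$.

For type I we vary $s$ at fixed $\varepsilon$. For type II we vary $s$ at fixed $a=a_l$, and determine $\varepsilon(s)$ from $a_l\sqrt\varepsilon=\tau_0(s,f/c_\varepsilon)$. This equation has a unique small solution for large $l$. In both cases the fixed point is continuous in $s$, after a change of variable that holds the notch fixed. So $\mu$ vanishes at some $s=O(\varepsilon^{1/4})$.

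This gives type I for all small $\varepsilon$ and type II along a sequence $\theta\asymp l^2$. Equation (17) and Lemma 1 give the table in (ii).

## IV. STABILITY AND COEXISTENCE OF THE FOUR BRANCHES

By Sec. II, the spectrum of an LS in $\sigma\ge\sigma_0\varepsilon$ consists of eigenvalues. We show that the only one is the translation eigenvalue $\nu=\varepsilon$, and that it is simple. Even and odd perturbations correspond to Neumann and Dirichlet conditions at $x=0$. For type I, read $H_1=H$ and omit all terms containing $v$, $V$ or $\Sigma$.

### A. Confinement of the eigenvalues

We identify $w$ with its coordinates (15). At a solution of Eq. (3),

$$H_1[w,w]=D^2G[\hat Y,\hat Y]+2\varepsilon\sum_j\int\hat\varphi_j\,\psi_j\cdot\hat\psi_j.$$

Let $Z=u'$ be the derivative of the lit components. In the norm $\|\cdot\|$,

$$H_1=\mathcal Q+O(\varepsilon^{1/4}),\qquad J=O(\varepsilon^{-1/2}),\qquad J[Z,\cdot]=\ell+O(\varepsilon^{1/4}).\tag{19}$$

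The last relation follows by integrating by parts in

$$J[Z,w]=\sum_j\int\tfrac12(|\psi_j|^2)'\hat\varphi_j+\mathrm{Im}\big[\overline{(\psi_j'+i\Theta_j'\psi_j)}\,\hat\psi_j\big].$$

Differentiating Eq. (3) gives

$$H_1[Z,w]=-\varepsilon J[Z,w]+e(w)-2b\varepsilon^2\!\int(V\cdot V')Pw,\qquad e(w)=-u''(0)\cdot w(0).\tag{20}$$

We have $e(Z)=0$, and $e=0$ on odd perturbations. On even perturbations in $\mathcal X_0$,

$$\|e\|\asymp\varepsilon^{3/4}.\tag{21}$$

Indeed, by Eq. (3) the coefficient of $\hat p_j(0)$ in $e$ is $O(|W_j(0)|+\varepsilon)=O(\varepsilon^{3/4})$, and that of $\hat\varphi_j(0)$ is $O(\varepsilon)$. For $j=1$ the latter has modulus $\varepsilon c^2(1-F\cos\alpha_*+o(1))\asymp\varepsilon$. The lower bound follows by testing with $\hat\varphi_1=\varepsilon^{-1/4}\chi(\tau)$, where $\chi$ is a cutoff near $\tau=0$.

The $\hat p$ coordinate of $Z$ has scalar product $\|\rho'\|_2^2+o(1)$ with $\rho'$. So we can write

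$$w=zZ+w_0,\qquad w_0\in\mathcal X_0,\qquad N=\|w_0\|,\qquad\beta=J[Z,w_0].$$

Since $PZ=\frac12(|\psi_1|^2)'$, Eq. (17) gives

$$\|Pw\|_2\lesssim|z|+N,\qquad\|Pw\|_*\lesssim|z|+\varepsilon^{-1/2}N.\tag{22}$$

By Eq. (13), the last term in Eq. (20) is $O(\varepsilon^2)\|Pw\|_*$.

Now let $(w,v)$ be an eigenfunction. Equations (8c), (12) and (19)–(22) give

$$N^2\lesssim|\beta|^2+\varepsilon^{3/2}|z|^2+\omega\|v_-\|_2^2+\varepsilon(|z|+N)\|v\|_2.\tag{23a}$$

Test the first row of Eq. (5) with $Z$, and then with a fixed nonnegative bump $(0,0,\hat\eta)$. This gives

$$|\nu+\varepsilon||\beta|\lesssim\varepsilon^{3/4}N+\varepsilon^2|z|+\varepsilon\|v\|_2,\tag{23b}$$

$$|\nu-\varepsilon||z|\lesssim(1+|\nu|)N+\varepsilon^{3/4}|z|+\varepsilon\|v\|_2.\tag{23c}$$

Suppose that $|\nu|\ge K\varepsilon^{3/4}$ with $K$ large. Then Eqs. (8a) and (23c) give $|z|\lesssim(1+|\nu|^{-1})N$. For type I, Eqs. (23a) and (23b) now force $N=z=0$. For type II the same conclusion holds in two regions.

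* Let $\omega\le\omega_1$, with $\omega_1$ small and fixed. Then $\|v\|_2\lesssim\varepsilon^{1/2}|z|+N$, by Lemma 3 if $\sigma\le\sqrt\varepsilon$ and by Eq. (8a) otherwise. Hence $|\beta|\lesssim N/K$, and the right-hand side of Eq. (23a) is $O(K^{-2}+\omega_1+o(1))N^2$.
* Let $\omega\ge\omega_1$, with either $\omega\ge2$ or $\sigma\ge K\varepsilon$. Then $|z|+\|v\|_2\lesssim N$. In the first case $\mathcal S\ge-1$ gives $\omega\|v_-\|_2^2\lesssim\varepsilon^2N^2$. In the second, with $\omega\le2$, Eq. (8a) gives $\omega\|v_-\|_2^2\lesssim K^{-2}N^2$.

Two regions remain: $|\nu|\le K\varepsilon^{3/4}$ and, for type II, the strip $\omega_1\le\omega\le2$, $\sigma\le K\varepsilon$.

### B. Slow motion of the notches

For $|\nu|\le K\varepsilon^{3/4}$ we eliminate $v$. This leaves the form $T(\nu)=H_1+\nu J+\Sigma(\nu)$, where by Lemma 3

$$\Sigma[w,\tilde w]=-4b^2\varepsilon^2\langle R(\nu)VPw,VP\tilde w\rangle=O(\varepsilon^2)\|Pw\|_*\|P\tilde w\|_*.\tag{24}$$

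On $\mathcal X_0$ we have $T=\mathcal Q+O(\varepsilon^{1/4})$, which is invertible. The eigenvalues, with algebraic multiplicity, are therefore the zeros of the analytic Schur complement $D(\nu)$ of this block.

*Odd perturbations.* Translation invariance gives $T(\varepsilon)Z=0$ and $R(\varepsilon)(2bVPZ)=-V'$. The resolvent identity and the bound $\|V'\|_*\lesssim\varepsilon^{-3/4}$ yield

$$T[Z,\tilde w]=(\nu-\varepsilon)\big(J[Z,\tilde w]+O(\varepsilon^{5/4})\|P\tilde w\|_*\big).$$

In particular, $T[Z,Z]=(\nu-\varepsilon)O(\varepsilon^{5/4})$. On $\mathcal X_0$, Eq. (20) gives $T[\cdot,Z]=-(\nu+\varepsilon)(\ell+o(1))$, since $|\nu+\varepsilon|\ge\varepsilon$. Thus

$$D(\nu)=(\nu-\varepsilon)(\nu+\varepsilon)(m+o(1)).$$

The only zero in the region is $\nu=\varepsilon$, and it is simple.

*Even perturbations.* Here $T[Z,Z]=O(\varepsilon^2)$, and on $\mathcal X_0$

$$T[Z,\cdot]=\nu\ell+e+o(\varepsilon^{3/4}),\qquad T[\cdot,Z]=-\nu\ell+e+o(\varepsilon^{3/4}).$$

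Hence

$$D(\nu)=m\nu^2-\mathcal K+o(\varepsilon^{3/2}),\qquad\mathcal K=e(\mathcal Q^{-1}e).$$

Since $e(Y_b)=0$, Eq. (12) gives $\ell(\mathcal Q^{-1}e)=o(\varepsilon^{3/4})$. So $\mathcal Q^{-1}e$ lies within $o(\varepsilon^{3/4})$ of the subspace on which $\mathcal Q$ is coercive. Equation (21) then shows that $\mathcal K>0$ and $\mathcal K\asymp\varepsilon^{3/2}$.

Because $m<0$, any zero of $D$ has $\omega\asymp\varepsilon^{3/4}$. Its eigenfunction satisfies $N\lesssim\varepsilon^{3/4}|z|$ and $\beta=-z(\nu m+o(\varepsilon^{3/4}))$. Consequently,

$$|J[w,w]|=2|\mathrm{Im}\,\bar z\beta|+O(\varepsilon^{-1/2}N^2)\asymp\varepsilon^{3/4}|z|^2.$$

The imaginary part of $T[w,w]=0$ reads

$$\sigma|J[w,w]|=|\mathrm{Im}\,\Sigma[w,w]|\lesssim\varepsilon^2|z|^2.$$

Thus $\sigma\lesssim\varepsilon^{5/4}$, which contradicts $\sigma\ge\sigma_0\varepsilon$.

### C. Resonance with the dim polarization

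Suppose that a sequence of type II states with $\varepsilon\to0$ has eigenvalues in the remaining strip. Normalize $\|w\|_2=1$, so that $\|v\|_2+\|w\|_{H^2}\lesssim1$. In this subsection $p,q$ denote the two components of $e^{-i\Theta_1}w$.

We first show that the eigenfunction leaves the soliton:

$$\|w\|_{L^2(0,2a)}\to0.\tag{25}$$

The limiting system is $L_+p=i\omega q$, $L_-q=-i\omega p$. It has the classical solutions

$$q=e^{\kappa\xi}(\kappa-\sqrt2\rho_1),\qquad p=\frac{\kappa}{i\omega}e^{\kappa\xi}(\kappa^2-\sqrt2\kappa\rho_1+\rho_1^2-1),\qquad\kappa^2=1\pm\sqrt{1+\omega^2},$$

as substitution confirms. The four exponents are distinct, and the limits of the prefactors are nonzero. With the exponentials removed, the fundamental matrix is bounded and has constant nonzero determinant. We use it to transform the vector $e^{-i\Theta_1}(w,w')$ into a vector $\zeta$, which obeys

$$\zeta'=(\mathrm{diag}\,\kappa+\mathcal B)\zeta+g,\qquad\|g\|_2\lesssim\varepsilon,\qquad\|\zeta\|_2+\|\zeta\|_\infty\lesssim1.$$

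Here $|\mathcal B|\lesssim|\Theta_1'|+|\psi_1-\rho_1|+\varepsilon$. On $I=[0,\varepsilon^{-3/4}]$, Eq. (17) gives $\|\mathcal B\|_{L^1(I)}\lesssim1$ and $\|\mathcal B\|_{L^2(I)}\lesssim\varepsilon^{1/4}$. On the half-line, $\|\mathcal B\zeta\|_2\lesssim\varepsilon^{1/4}$.

Let $\zeta_o$ and $\zeta_h$ be the components with imaginary and real $\kappa$, respectively. The boundary condition bounds the decaying component at $x=0$ by the other three. Variation of constants therefore gives

$$\|\zeta_h\|_2\lesssim\varepsilon^{1/4}+\sup_I|\zeta_o|.$$

Gronwall's inequality gives

$$\sup_I|\zeta_o|\lesssim\inf_I|\zeta_o|+\varepsilon^{1/4}\|\zeta_h\|_2+\varepsilon^{5/8}.$$

Since $\inf_I|\zeta_o|\lesssim|I|^{-1/2}=\varepsilon^{3/8}$, we obtain $\sup_I|\zeta_o|\lesssim\varepsilon^{3/8}$. With $a\asymp\varepsilon^{-1/2}$, this proves Eq. (25).

Testing the two real components of the equation separately shows that $L_+[p,p]=L_-[q,q]+o(1)$. Together with Eq. (25), this gives

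$$H_1[w,w]=2\|p'\|_2^2+4\|p\|_2^2+o(1).\tag{26}$$

Pass to a subsequence on which $\omega$ converges. If the limit is at most $\delta$, then Eqs. (8b), (13) and (25) give

$$\omega\|v_-\|_2^2\le\frac{2b^2f^2}{\delta\sigma_0^2}\|p\|_2^2+o(1).$$

If the limit exceeds $\delta$, take a cutoff $\chi$ that vanishes for $|\xi|\le a/2$, equals one for $|\xi|\ge a$, and has $\chi'=O(\sqrt\varepsilon)$. The potential of $\mathcal S+\omega$ is uniformly positive on its support. Testing the equation for $v_-$ with $\chi^2v_-$ gives $\|\chi v_-\|_2\to0$. Equations (8b) and (25) then give $\|v_-\|_2\to0$.

In either case, Eqs. (6), (8c) and (26) force $p\to0$ in $H^1$. Then $\omega\|q\|_2^2=|L_+[p,q]|+o(1)\to0$, which contradicts $\|w\|_2=1$. The strip contains no eigenvalue.

### D. Nonlinear stability and persistence

We pass from the spectrum to the dynamics by the resolvent method used for bright scalar solitons [12]. In the variables $(w,\bar w)$, the operator $JH$ has diagonal blocks $i\mathsf S$ and $-i\bar{\mathsf S}$, where $\mathsf S$ is self-adjoint and bounded below. Its off-diagonal blocks are bounded.

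Fix $\varepsilon$, and let $|\omega|\to\infty$ with $\sigma\ge\sigma_0\varepsilon$. One diagonal resolvent is bounded by $1/\sigma$, and the other is $O(1/|\omega|)$. A Neumann series therefore bounds the full resolvent uniformly. By the Gearhart-Prüss theorem [13], the linear evolution decays exponentially on the spectral complement of the translation mode. This holds in $L^2$ and in the domain $H^2$, hence in $H^1$. The nonlinearity is smooth on $H^1$, so the standard modulation argument [14] proves (iii).

The type I states exist for all large $\theta$, and so in particular along the type II sequence. Exchanging the two modes gives the other two branches at the same parameters.

Finally, the translation eigenvalue is simple. The implicit function theorem, with the velocity as an unknown, thus continues each LS to nearby parameters. The added first-order terms keep $\mathsf S$ self-adjoint and bounded below, so the resolvent bound is locally uniform. The spectral gap and the stability persist. ∎

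## V. CONCLUSIONS

We have proved that the coupled Lugiato-Lefever model with normal dispersion, equal pumps and $b=2/3$ supports four coexisting stable branches of dark vector LSs on three backgrounds. In two branches the power falls almost to zero on a background polarized along one cavity axis. In the other two, the second polarization partly fills the dip. The power then drops by between one sixth and one third, and the light in the dip is polarized along one axis.

The binding mechanism differs from front locking. The pump acts on the slow phase between two notches, and the resulting force is restoring because the notches have negative mass.

The result concerns the infinite line and large detuning, and the thresholds are not explicit. It does not prove the collapsed snaking computed at moderate detuning in Ref. [4], and it does not show that four is the largest possible number of branches.
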